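\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\Var}{Var}

\title{Decomposing oriented graphs into paths without global expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pullman conjectured that every orientation of a regular graph of odd degree can be decomposed into $\frac12\sum_v|d^+(v)-d^-(v)|$ directed paths. For complete graphs this is the conjecture of Alspach, Mason, and Pullman on tournaments. We prove Pullman's conjecture for all large $n$-vertex graphs of degree $d\ge K:=\log^C n$ that satisfy one local condition: every set of between $d/2$ and $\min\{Kd,n/2\}$ vertices has at least $Kd$ edges leaving it. Nothing is assumed about larger sets, so the graph need not be an expander. We also obtain a version for irregular graphs.
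\end{abstract}

\maketitle

\section{Introduction}

In many decomposition problems, counting at single vertices gives a lower bound on the number of parts, and one would like to know when this bound is attained. We study this question for decompositions of oriented graphs into directed paths.

The \emph{path number} $\pn(D)$ of a digraph $D$ is the least number of directed paths whose edge sets partition $E(D)$. The \emph{excess} of a vertex is $\ex(v):=d^+(v)-d^-(v)$. In any path decomposition, $v$ is an end of at least $|\ex(v)|$ paths, and so
\[
\pn(D)\ge \ex(D):=\frac12\sum_{v\in V(D)}|\ex(v)|.
\]
If equality holds, then $D$ is called \emph{consistent}.

\begin{conjecture}[Alspach, Mason, Pullman~\cite{AMP}]\label{conj:AMP}
All tournaments of even order are consistent.
\end{conjecture}

This contains Kelly's conjecture on Hamilton decompositions of regular tournaments, which K\"uhn and Osthus~\cite{KO} proved for large orders. Lo, Patel, Skokan, and Talbot~\cite{LPST} proved Conjecture~\ref{conj:AMP} for large $n$-vertex tournaments whose excess exceeds a large constant times $n$. Gir\~ao, Granet, K\"uhn, Lo, and Osthus~\cite{GGKLO} then removed the restriction on the excess.

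\begin{theorem}[\cite{GGKLO}]\label{thm:GGKLO}
All sufficiently large tournaments of even order are consistent.
\end{theorem}

Pullman suggested that what matters here is regularity rather than completeness.

\begin{conjecture}[Pullman; see~\cite{RW}]\label{conj:P}
For odd $d$, every orientation of a $d$-regular graph is consistent.
\end{conjecture}

Reid and Wayland~\cite{RW} settled the case $d=3$. Patel and Y\i ld\i z~\cite{PY} proved the conjecture for random regular graphs of fixed degree, and for graphs of girth at least $200d^2$. The consistency of random digraphs was studied in~\cite{EPS}.

We show that, once the degree is polylogarithmic, a counterexample to Conjecture~\ref{conj:P} would have to contain a small set that is almost cut off from the rest of the graph. Let $G$ have $n$ vertices, minimum degree $\delta$ and maximum degree $d$. A \emph{$K$-pocket} of $G$ is a set $X$ with
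\[
\delta/2\le |X|\le\min\{Kd,n/2\}
\]
that is joined to its complement by fewer than $Kd$ edges. Degrees and pockets of an oriented graph are those of its underlying graph.

\begin{theorem}\label{thm:main}
There exist $C$ and $n_0$ such that the following holds for $n\ge n_0$ and $K=\log^Cn$. If $d\ge K$ is odd and $G$ is an $n$-vertex $d$-regular graph with no $K$-pocket, then every orientation of $G$ is consistent.
\end{theorem}

One can take $C=2\cdot10^7$; we have not tried to optimise this. Large complete graphs have no $K$-pockets, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:GGKLO} and the main result of~\cite{LPST}. Our proof uses neither. The hypothesis says nothing about sets of more than $Kd$ vertices, so it allows bridges and large diameter. Here are two special cases.

\begin{corollary}
With $n$ and $K$ as above, Conjecture~\ref{conj:P} holds for $G$ if
\begin{enumerate}[label={\rm(\roman*)}]
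\item every set $X$ of at most $n/2$ vertices has at least $2K|X|$ edges leaving it; or
\item $d\ge10K$ and $G$ has no cycle of length four.
\end{enumerate}
\end{corollary}

Part (i) is immediate. It asks for only polylogarithmically many boundary edges per vertex, however large $d$ is. For (ii), a set of at most $Kd$ vertices induces average degree at most $\sqrt{Kd}+1\le d/2$, so it is not a pocket.

Regularity is needed only when the excess is very close to $d/2$. Otherwise we have the following extension of the theorem of~\cite{LPST}.

\begin{theorem}\label{thm:general}
Let $\eps>0$, let $n$ be sufficiently large, and let $K=\log^Cn$. Let $D$ be an $n$-vertex oriented graph with maximum degree $d\ge K$, minimum degree at least $d/\log n$, no $K$-pocket and no vertex of excess zero. If $\ex(D)\ge(1/2+\eps)d$, then $D$ is consistent.
\end{theorem}

Most cases of Theorem~\ref{thm:general} follow from a cut condition, which also permits vertices of excess zero. Write $\partial_D(X)$ for the number of edges with exactly one end in $X$.

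\begin{theorem}\label{thm:cut}
Let $n$ be sufficiently large, $L\ge\log^4n$ and $d\ge L^{2001}$. Let $D$ be an $n$-vertex oriented graph with maximum degree at most $d$. If every $X\subseteq V(D)$ satisfies
\[
\partial_D(X)+\sum_{v\in X}|\ex(v)|\ \ge\ \frac1L\max\Big\{|X|,\ 2d\min\{|X|,L^{2000}\}\Big\},
\]
then $D$ is consistent.
\end{theorem}

We do not prove Conjecture~\ref{conj:P} in full: graphs with pockets, and graphs of smaller degree, are not covered.

\subsection{Outline}
Section~\ref{se:prelim} collects notation and tools. Section~\ref{se:tight} treats orientations of regular graphs whose excess is close to $d/2$; only there do we use~\cite{KO}. In Section~\ref{se:flows} we show how to route flows through random vertex sets, and give an overview of the main argument. That argument is carried out in Section~\ref{se:final}.

\section{Notation and preliminaries}\label{se:prelim}

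\subsection{Notation}
Paths and cycles are directed. A directed multigraph is \emph{Eulerian} if all its excesses are zero; it need not be connected. For a function $b$ on vertices we write $b(X):=\sum_{v\in X}b(v)$. Thus $\ex_F(X)$ is the number of edges of $F$ leaving $X$ minus the number entering it. A vertex is \emph{positive} or \emph{negative} according to the sign of its excess in $D$. We ignore rounding where it is harmless.

Given an oriented graph $D$, put $N:=\ex(D)$. Form an Eulerian multigraph $D^*$ by adding a \emph{root} $z$, with $\ex(v)$ edges $zv$ for each positive $v$ and $|\ex(v)|$ edges $vz$ for each negative $v$. These are the \emph{root edges}. The root has outdegree $N$, and $v\in V(D)$ has outdegree
\[
t(v):=\tfrac12\big(d_D(v)+|\ex(v)|\big).
\]
A cycle is \emph{rooted} if it contains $z$. If $D^*$ decomposes into rooted cycles, then $D$ is consistent.

If $D$ has $n$ vertices, maximum degree $d$ and no vertex of excess zero, then $d+1\le n\le2N$, and for every vertex $v$
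\begin{equation}\label{eq:slack}
2(N-t(v))\ge\sum_{u\ne v}|\ex(u)|-d\ge\sum_{u\ne v}(|\ex(u)|-1)\ge0 .
\end{equation}

\subsection{Flows and cuts}
A \emph{demand} is a real function $b$ on the vertices with sum zero. A non-negative function on the edges \emph{routes} $b$ if the outflow minus the inflow at each $v$ equals $b(v)$. We use two standard facts (see~\cite{Sch}). First, $b$ can be routed with at most $a$ units on each edge if every set $X$ has at least $b(X)/a$ edges leaving it. Second, if an integer demand can be routed within integer edge and vertex capacities, then it can be so routed by an integer flow.

The next lemma is a standard case of the integer decomposition property~\cite{BT}. Circulations may take negative values.

\begin{lemma}\label{lem:equit}
For every $r\in\mathbb N$, every integer circulation $f$ is a sum of $r$ integer circulations, each lying between $\lfloor f/r\rfloor$ and $\lceil f/r\rceil$ on every arc.
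\end{lemma}
\begin{proof}
Since $f/r$ is a circulation, some integer circulation $g$ lies between these bounds. For $r\ge2$, so does $(f-g)/(r-1)$. Apply induction.
\end{proof}

R\"acke~\cite{Rac} proved that every connected undirected multigraph $G$ on $m$ vertices admits a rooted tree with leaf set $V(G)$ and the following property. Give each tree edge capacity $\partial_G(X)$, where $X$ is the set of leaves below it. Then every multicommodity demand between leaves that can be routed in the tree can be routed in $G$ with congestion $O(\log^3m)$. Listing the leaves from left to right gives the following.

\begin{theorem}[R\"acke]\label{thm:racke}
There are an ordering of $V(G)$ and $\alpha=O(\log^3m)$ such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item if $T$ is a non-negatively weighted graph on $V(G)$ with $\partial_T(I)\le\partial_G(I)$ for all intervals $I$, then $\partial_T(X)\le\alpha\,\partial_G(X)$ for all $X$;
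\item if $b$ is a demand with $|b(I)|\le\partial_G(I)$ for all intervals $I$, then $|b(X)|\le\alpha\,\partial_G(X)$ for all $X$.
\end{enumerate}
\end{theorem}

For (b), route $b$ in the tree and split this flow into paths between leaves.

We also use Karger's bound~\cite{Kar}: if $G$ has minimum cut $c>0$ and $a\in\mathbb N$, then $G$ has at most $m^{2a}$ cuts of size at most $ac$.

\subsection{Eulerian digraphs}
Knierim, Larcher, Martinsson, and Noever~\cite{KLMN} proved that every Eulerian digraph on $m$ vertices decomposes into $O(m\log m)$ cycles. We need a local version for paths. The use of Hall's theorem to choose representatives of cycles comes from~\cite{LPST}; see~\cite{LY} for an undirected statement of this kind.

\begin{lemma}\label{lem:euler}
Every Eulerian oriented graph on at most $n$ vertices has a path decomposition in which each vertex is an end of $O(\log^2n)$ paths.
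\end{lemma}
\begin{proof}
Choose $\ell=O(\log n)$ so that Eulerian digraphs on $m\le n$ vertices decompose into at most $\ell m$ cycles. Suppose our graph has $m$ vertices. We remove paths, at most $8\ell$ of which have an end at any one vertex, so that the remainder is Eulerian and spans at most $m/2$ vertices. Iterating this proves the lemma.

Take a decomposition into as few cycles as possible. By minimality, any $k$ of the cycles span at least $k/\ell$ vertices. So by Hall's theorem each cycle $C$ has a representative $v_C\in V(C)$, with no vertex chosen more than $\ell$ times. Go through the cycles, giving each a different, second representative whenever this is possible without any vertex being a second representative more than $2\ell$ times. Let $X$ be the set of vertices that reach this limit, so $|X|\le m/2$. Cut each cycle with two representatives into two paths at these vertices.

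Every other cycle $C$ lies in $X\cup\{v_C\}$. Among those with $v_C\notin X$, take a maximal collection of disjoint pairs $\{C,C'\}$ such that $C$ meets $C'$ and $v_C\ne v_{C'}$. Each union $C\cup C'$ is connected and Eulerian, so it contains edge-disjoint paths from $v_C$ to $v_{C'}$ and back. Removing these leaves an Eulerian graph inside $X$. Any two unpaired cycles that meet have the same representative, so each vertex is on at most $\ell$ of them. Cut each of these into two paths arbitrarily. Everything that remains lies in $X$.
\end{proof}

\section{Exact decomposition for very low excess}\label{se:tight}

We use two results on large oriented graphs $J$ whose in- and outdegrees are all at least $3|J|/7$. First, $J$ has a Hamilton path from any vertex to any other, by \cite[Lemma~13.1]{KO} and \cite[Corollary~6.9]{KLOS}. Second, if $J$ is regular, then it has a Hamilton decomposition~\cite{KO}. As in~\cite{LPST}, we reach the regular case by removing paths with prescribed vertex sets.

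\begin{lemma}\label{lem:tight}
There is $\eps>0$ such that, for large odd $d$, every orientation $D$ of a $d$-regular graph with $\ex(D)<(1/2+\eps)d$ is consistent.
\end{lemma}
\begin{proof}
We have $n\le(1+2\eps)d$ and $\sum_v(|\ex(v)|-1)\le2\eps d$. Also $0\le N-t(v)\le\eps d$ for all $v$, by~\eqref{eq:slack}. Put $m:=\sqrt\eps d$. Choose distinct root edges $zx_i$ and $y_iz$ for $i\in[m]$, so that each vertex of $D$ has at most one root edge left.

Next choose sets $S_i\subseteq V(D)\setminus\{x_i,y_i\}$ of size at most $4\sqrt\eps n$, so that each $v$ lies in exactly $N-t(v)$ of them. This can be done greedily. Indeed, at most $m/4$ of the sets are ever full, and $v\in\{x_i,y_i\}$ for at most $2\eps d+1$ indices.

For each $i$ in turn, remove a Hamilton path of $D-S_i$ from $x_i$ to $y_i$, together with $zx_i$ and $y_iz$. For small $\eps$ the path exists, as the relevant in- and outdegrees are at least $(d-2\eps d-1)/2-m-|S_i|\ge3n/7$. What remains of $D^*$ is an $(N-m)$-regular oriented graph on $n+1$ vertices. It decomposes into Hamilton cycles, and these are rooted.
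\end{proof}

\section{Flows in random subgraphs and overview}\label{se:flows}

\subsection{Hosts}
From now on $n$ is large, and
\[
L\ge\log^4n,\qquad \theta:=L^{-500},\qquad \Lambda:=L^{2000},\qquad \tau:=d/L\ge\Lambda .
\]
Put $\|X\|:=\infty$ if $z\in X$, and $\|X\|:=|X|$ otherwise. The \emph{size} of the cut defined by $X$ is $\sigma(X):=\min\{\|X\|,\|X^c\|\}$. We call $X$ \emph{large} if $\sigma(X)>\Lambda$.

\begin{definition}
A \emph{host} is a directed multigraph $\Gamma$ with vertex set $U$ or $U\cup\{z\}$, where $\tau\le|U|\le n$ and $\Gamma[U]$ is an oriented graph, such that, writing $\partial:=\partial_\Gamma$,
\begin{enumerate}[label={\rm(H\arabic*)}]
\item $\tau\le d^\pm_\Gamma(v)\le d$ for all $v\in U$;
\item $\partial(X)\ge\tau\min\{\sigma(X),\Lambda\}$ and $\partial(X)\ge\sigma(X)/L$ for all $X$;
\item $|\ex_\Gamma(v)|\le2\theta d$ for all $v\in U$, and $|\ex_\Gamma(X)|\le\theta\,\partial(X)$ for all large $X$.
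\end{enumerate}
\end{definition}

Fix a host $\Gamma$, and order its vertices by applying Theorem~\ref{thm:racke} to the underlying multigraph. Note that $\alpha\le L$. A demand $b$ is \emph{$\eta$-small} if $|b(X)|\le\eta\,\partial(X)$ for all $X$. Theorem~\ref{thm:racke}(b) and (H2) give the following test.

\begin{lemma}\label{lem:test}
If a demand $b$ satisfies $|b(v)|\le\eta\tau$ for all $v\in U$, and $|b(I)|\le\eta\,\partial(I)$ for all large intervals $I$, then $b$ is $\eta L$-small.
\end{lemma}

When making random choices, we give each root edge of $\Gamma$ its own copy of $z$. These copies and the vertices of $U$ are the \emph{sites}. Thus every edge joins two sites, and no two edges join the same pair. For a set $Y$ of sites, $\Gamma[Y]$ consists of the edges with both sites in $Y$. Its vertex set is $Y\cap U$, together with $z$ if $z\in V(\Gamma)$.

An event holds \emph{w.h.p.} if it fails with probability $e^{-\Omega(L^2)}$. We never take a union bound over more than $e^L$ such events.

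\begin{lemma}\label{lem:conc}
Let the sites and edges carry independent random variables. Let $F\subseteq\Gamma$ be such that the event $e\in F$ depends only on the variables of $e$ and its two sites. Then w.h.p.
\begin{enumerate}[label={\rm(\roman*)}]
\item for all $v\in U$, each of $d^\pm_F(v)$ is within $\theta d$ of its mean given the variable of $v$;
\item for all large intervals $I$, the numbers of edges of $F$ leaving and entering $I$ are within $\theta\,\partial(I)$ of their means.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Hoeffding's inequality. For (ii), use the bounded differences inequality. The squares of the effects of the variables sum to at most $5d\,\partial(I)$, and $\theta^2\partial(I)/d\ge\theta^2\Lambda/L$.
\end{proof}

\subsection{Sampling vertices}
Random induced subgraphs of spectral expanders are known to expand; see e.g.~\cite{CKL,FHMV}. A host need not have a useful spectral gap. We compensate by adding virtual edges that are cheap in every cut, an idea related to the shortcut matrices of Anari and Oveis Gharan~\cite{AO}.

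\begin{lemma}\label{lem:shortcut}
There is a positive semidefinite quadratic form $\Psi$ on $\mathbb R^{V(\Gamma)}$ such that $\Psi(1_X)\le\partial(X)$ for all $X$, and the following holds. Let $\omega\ge0$ be a weighting of $V(\Gamma)$ of total weight at most $\tau$, with $\omega\le1$ on $U$. Then every $f$, with mean $\bar f$ on $U$, satisfies
\[
\sum_v\omega(v)(f(v)-\bar f)^2\le L^3\Psi(f)/\Lambda .
\]
\end{lemma}
\begin{proof}
Starting from $U$, repeatedly split each set of size at least $2\tau$ into two consecutive halves. Call all sets that arise, including $U$, \emph{blocks}. They form $O(\log n)$ levels, and the minimal ones have size between $\tau$ and $2\tau$.

Define a weighted graph $T$. For each block $J$, add weight $\tau\Lambda/|J|^2$ to every pair in $J$. If $z\in V(\Gamma)$, give each pair $zv$ weight $\tau\Lambda/|U|$. The Laplacian form of $T$ is
\[
\mathcal E(f)=\tau\Lambda\Big(\sum_J\Var_J(f)+\frac1{|U|}\sum_{v\in U}(f(v)-f(z))^2\Big),
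\]
where the last term is omitted if $z\notin V(\Gamma)$. An interval $I$ splits at most two blocks on each level. Each of these, and the star at $z$, contributes at most $\min\{\tau\Lambda,\Lambda\sigma(I)\}\le\partial(I)$ to $\partial_T(I)$. By Theorem~\ref{thm:racke}(a), the form $\Psi:=\mathcal E/L^2$ therefore satisfies $\Psi(1_X)\le\partial(X)$.

Let $U=J_0\supset\dots\supset J_k$ be the blocks containing $v\in U$, and let $m_i$ be the mean of $f$ on $J_i$. Since $(m_{i+1}-m_i)^2\le3\Var_{J_i}(f)$, we have
\[
(f(v)-\bar f)^2\le(k+1)\Big((f(v)-m_k)^2+3\sum_J\Var_J(f)\Big).
\]
Summing with weights $\omega$ gives at most $O(\log n)\,\tau\sum_J\Var_J(f)$. By convexity, $(f(z)-\bar f)^2$ is at most the last term in the bracket defining $\mathcal E$. So the total is at most $L\,\mathcal E(f)/\Lambda$.
\end{proof}

We use the matrix Bernstein inequality~\cite{Tro} in the following form. Let $Q_0,Q_1,\dots,Q_k$ be positive semidefinite forms on $\mathbb R^m$, with $\sum_{i\ge1}Q_i\le Q_0$ and $Q_i\le\theta^3Q_0$ for $i\ge1$. Let $\xi_i$ be independent Bernoulli variables. Then, with probability at least $1-2me^{-1/(3\theta)}$,
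\begin{equation}\label{eq:bern}
\Big|\sum_{i\ge1}(\xi_i-\mathbb E\xi_i)Q_i(f)\Big|\le\theta Q_0(f)\qquad\text{for all }f .
\end{equation}

\begin{lemma}\label{lem:sample}
Let $p\ge L^{-30}$ and $\kappa p\tau\ge L^3$. Let $Y$ contain each site independently with probability $p$, and let $R$ contain each edge of $\Gamma[Y]$ independently with probability $\kappa$. Then w.h.p., for every $\eta$, every $\eta$-small demand supported on the vertex set $V_Y$ of $\Gamma[Y]$ can be routed in $R$ with at most $\eta L^2/(\kappa p^2)$ units on each edge.
\end{lemma}
\begin{proof}
It suffices to find, for each $X\subseteq V_Y$, a set $X'\subseteq V(\Gamma)$ with $X'\cap V_Y=X$ such that at least $\kappa p^2\partial(X')/L^2$ edges of $R$ leave $X$.

Couple $Y$ with three independent random sets $Y_1,Y_2,Y_3\subseteq Y$, each of density $p/3$. W.h.p.\ every $u\in U$ has at least $p\tau/2$ edges whose other site is in $Y_1$, and at most $3pd$ edges whose other site is in $Y$. Let $\nu_u$ be the distribution of the other end of a uniformly random edge between $u$ and $Y_1$, and let $\nu_z$ be the point mass at $z$. For an edge $e=uv$ put
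\[
\phi_e(f):=\mathbb E\,(f(x)-f(y))^2,\qquad x\sim\nu_u,\ y\sim\nu_v\text{ independent}.
\]
Let $\Phi:=\sum_e\phi_e$, and let $\Phi'$ be the same sum over the edges with tail in $Y_2$ and head in $Y_3$.

Use $(f(x)-f(y))^2\le2(f(x)-\bar f)^2+2(f(y)-\bar f)^2$ and Lemma~\ref{lem:shortcut}. This shows that any sum of at most $d$ forms $\phi_e$ is at most $(8L/p)L^3\Psi/\Lambda\le\theta^3\Psi$. Apply~\eqref{eq:bern} twice with $Q_0=\Phi+\Psi$, first grouping the edges by the site of their tail and then by the site of their head. W.h.p.\ we get $\Phi'\ge p^2\Phi/9-2\theta(\Phi+\Psi)$, and so
\begin{equation}\label{eq:Phi}
\Phi\le10p^{-2}\Phi'+\Psi/20 .
\end{equation}

Now let $X\subseteq V_Y$ and $c:=\partial_{\Gamma[Y]}(X)$. Put $\hat X:=\{u:\nu_u(X)\ge1/2\}$. Let $X'$ agree with $X$ on $V_Y$ and with $\hat X$ elsewhere, and let $f:=1_{X'}$. Every edge $e$ across $\hat X$ has $\phi_e(f)\ge1/4$. Every vertex on which $X'$ and $\hat X$ disagree lies in at least $p\tau/4$ of the $c$ cut edges. Hence
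\[
\partial(X')\le4\Phi(f)+2d\cdot\frac{8c}{p\tau}.
\]
Comparing values of $f$ along the walk $x,u,v,y$ gives
\[
\Phi'(f)\le3c+3\cdot3pd\cdot\frac{2}{p\tau}\cdot2c\le40Lc .
\]
Together with~\eqref{eq:Phi} and $\Psi(f)\le\partial(X')$, these yield
\begin{equation}\label{eq:c}
c\ge p^2\partial(X')/(2100L).
\end{equation}

By (H3) and Lemmas~\ref{lem:test} and~\ref{lem:conc}, w.h.p.\ the demand $\ex_{\Gamma[Y]}$ is $4\theta L^2$-small. So $|\ex_{\Gamma[Y]}(X)|\le c/3$ by~\eqref{eq:c}, and at least $c/3$ of the cut edges leave $X$.

Every proper cut of $\Gamma[Y]$ has $c\ge p\tau/4$. This follows from the minimum degree if one side avoids $z$ and has at most $p\tau/4$ vertices, and from~\eqref{eq:c} and (H2) otherwise. The probability that fewer than $\kappa c/6$ edges of $R$ leave $X$ is at most $e^{-\kappa c/24}$. Since $\kappa p\tau\ge L^3$, Karger's bound shows that w.h.p.\ this happens for no $X$. Now apply~\eqref{eq:c}.
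\end{proof}

\subsection{Overview}
We decompose $D^*$ into rooted cycles in three steps.

\medskip\noindent
\textbf{Step 1 -- reserve an absorber.} We choose a sparse random set $Z$, and reserve $L$ paths from the root to each vertex of $Z$ and $L$ paths back. By Lemma~\ref{lem:euler}, they can absorb any Eulerian graph on $Z$. This adapts the absorber of~\cite{LPST}; confining it to $Z$ lets us work with much smaller excess.

\medskip\noindent
\textbf{Step 2 -- split into acyclic classes.} We split the edges outside $Z$ into acyclic classes, using random layers as in Alon's work on linear arboricity~\cite{Alon}. All sources and sinks are in $Z$ or at the root, and they nearly cancel on every interval.

\medskip\noindent
\textbf{Step 3 -- join the paths.} Each class splits into systems of disjoint paths that inherit this cancellation. As in~\cite{KO,GGKLO}, we join up each system through reserved random sets. Short connecting paths need not exist here, and we cannot prescribe which end is joined to which start. Instead we use a flow to join half of the ends to half of the starts, choosing the halves so that no outcome closes an unwanted cycle, and we repeat.

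\section{The final decomposition}\label{se:final}

We prove Theorem~\ref{thm:cut} together with the following variant, in which the root has too few edges to belong to the host.

\begin{theorem}\label{thm:low}
Let $0<\eps\le1/2$ and let $n$ be large. Let $D$ be an $n$-vertex oriented graph with maximum degree $d$, minimum degree at least $4\tau$, no vertex of excess zero, and $(1/2+\eps)d\le N\le Ld/2$. Let $W:=\{v:|\ex(v)|\ge\theta d\}$. If $D-W$ is a host, then $D$ is consistent.
\end{theorem}

In the situation of Theorem~\ref{thm:cut}, which we call \emph{Case A}, $\Gamma:=D^*$ is a host. In the situation of Theorem~\ref{thm:low}, \emph{Case B}, let $\Gamma:=D-W$.

We record some facts about Case B. Here $n\le Ld$ and $|W|\le L/\theta$, so
\begin{equation}\label{eq:outside}
\parbox{0.8\linewidth}{at most $\theta\tau\Lambda$ edges of $D^*$ lie outside $\Gamma$, and each vertex of $U$ is in at most $2\theta d$ of them.}
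\end{equation}
Let $w_1$ maximise $|\ex(w_1)|$. Reversing all edges if necessary, assume that $w_1$ is positive. We have $N\ge d/2+\eps N$. For $v\ne w_1$ we have $2|\ex(v)|\le2N-(n-2)$. Hence
\begin{equation}\label{eq:room}
t(v)\le N-\eps N/3\qquad\text{unless $v=w_1$ and $\ex(w_1)>\eps N$.}
\end{equation}

In both cases, put
\[
\zeta:=L^{-10},\quad p:=L^{-30},\quad s:=L^{-60},\quad\rho:=L^{-160},\quad P:=L^{175},\quad q:=L^{240}.
\]
Throughout, $I$ denotes a large interval.

\subsection{Reserving the absorber}
Choose disjoint sets $Z,Y^-,Y^+$ by placing each site in them independently with probabilities $\zeta,1/L,1/L$. Independently, each edge of $\Gamma$ is \emph{claimed} by its tail with probability $\rho$, claimed by its head with probability $\rho$, and otherwise unclaimed. Let $B$ consist of the claimed edges whose other site lies in $Z$, and let $J:=B\cup\Gamma[Z]$.

All edges lie in $J$ with the same probability. The same holds for the edges at a vertex $v$, given whether $v\in Z$. So by (H3) and Lemma~\ref{lem:conc}, w.h.p.\ the following hold for all $v\in U$ and all $I$.
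\begin{enumerate}[label={\rm(a$_\arabic*$)}]
\item $v$ claims at least $\rho\zeta\tau/2$ edges of $B$ in each direction, and lies in at most $5\rho d$ edges of $B$. Also $\partial_B(I)\le3\rho\,\partial(I)$.
\item $|\ex_J(v)|\le4\theta d$ and $|\ex_J(I)|\le3\theta\,\partial(I)$.
\item In each direction, $v$ is joined to each of $Y^\pm$ by at least $\tau/(2L)$ edges outside $B$, and to $Z$ by at most $2\zeta d$ edges.
\end{enumerate}
Put $h:=L|Z\cap U|$; w.h.p.\ $h\le2\zeta Ln$.

In Case B, w.h.p.\ every positive vertex of $W$ has at least $\tau/(2L)$ edges to $Y^-$, and every negative one has at least as many from $Y^+$. By Markov's inequality, with probability $1-O(1/L)$ at least half of the root edges in each direction avoid $Z\cup Y^-\cup Y^+$. We select $h$ such edges in each direction, using at most half of the root edges at any vertex of $W$. If $\ex(w_1)>\eps N$, we take all the selected edges leaving $z$ to be copies of $zw_1$. This is possible as $h\le2d/L^8$.

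\begin{claim}\label{clm:abs}
For each vertex $u\in Z\cap U$ there are $L$ paths from $z$ to $u$ (\emph{prefixes}) and $L$ paths from $u$ to $z$ (\emph{suffixes}). All these paths are edge-disjoint, avoid $J$, and have no internal vertex in $Z$. No prefix shares an internal vertex with a suffix.
\end{claim}
\begin{proof}
Send $L$ units into each $u\in Z\cap U$, spread evenly over its in-edges from $Y^-$ outside $B$. In Case A the root supplies all $h$ units. In Case B, send one unit along each selected edge $za$, and spread it evenly over the edges from $a$ to $Y^-$.

It remains to route a demand in $\Gamma[Y^-]$ whose absolute value is at most $8\zeta L^4\le L^{-5}$ at each vertex of $U$. By the second inequality in (H2), this demand is $L^{-4}$-small. Lemma~\ref{lem:sample}, with density $1/L$ and $\kappa=1$, routes it with at most one unit on each edge. Integrality gives the prefixes.

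The suffixes are found in the same way using $Y^+$. In Case B, the only internal vertex of a prefix outside $Y^-$ is positive, and the only internal vertex of a suffix outside $Y^+$ is negative. Neither lies in $Z\cup Y^-\cup Y^+$.
\end{proof}

Let $A$ be the union of the prefixes and suffixes; it is Eulerian. Put $M:=\Gamma-J-A$. By (H3), (a$_2$) and~\eqref{eq:outside},
\begin{equation}\label{eq:M}
|\ex_M(v)|\le8\theta d\quad\text{for }v\in U,\qquad|\ex_M(I)|\le5\theta\,\partial(I).
\end{equation}

\subsection{Packaging the edges outside the host}
This subsection concerns Case B only. We work in $D^*-A$, where every vertex of $W$ has at least $\theta d/2$ root edges. This is much more than $|W|^2$.

First we remove a few rooted cycles. For each edge $ww'$ from a positive to a negative vertex of $W$, remove $zww'z$. Call a vertex of $U$ \emph{fed} if it receives an edge from $z$. We are in the \emph{sparse case} if $w_1\in W$ and fewer than $2|W|$ vertices are fed. In that case, for each fed in-neighbour $x$ of $w_1$, remove a cycle $zxw_1yz$, using distinct vertices $y\in U$. These exist since all but $2h+2|W|$ vertices of $U$ send an edge to $z$.

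Let $N'$ and $t'(w_1)$ be the remaining outdegrees of $z$ and $w_1$. Then
\begin{equation}\label{eq:w1}
N'\ge(1-1/L)N\qquad\text{and}\qquad t'(w_1)\le N'.
\end{equation}
If $\ex(w_1)\le\eps N$, the second inequality follows from~\eqref{eq:room}. Otherwise $w_1$ lies on all prefixes and on all removed cycles, except perhaps those of the form $zww'z$. These occur only if $|W|\ge2$, and then $N-t(w_1)\ge(\theta d-1)/2\ge|W|^2$ by~\eqref{eq:slack}.

At each vertex of $W$, pair the remaining in-edges with the out-edges, so that no two edges inside $W$ are paired. We require that an edge inside $W$ is preceded by a root edge if its tail is positive, and followed by a root edge if its head is negative. An edge $ww'$ from a negative to a positive vertex is extended to $xww'y$ with distinct $x,y\in U$; in the sparse case we choose $x$ not fed.

The remaining edges outside $\Gamma$ now form paths with at most two internal vertices, all in $W$. We call them \emph{items}. There are $N'$ \emph{start items}, from $z$ to $U$, and $N'$ \emph{end items}, from $U$ to $z$. The rest are \emph{middle items}, from $U$ to $U$. The first vertex of an item is its \emph{tail} and the last is its \emph{head}. No end item contains a positive vertex of $W$.

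If $w_1\in W$, we match the middle items containing $w_1$ to distinct start items avoiding $w_1$, so that the tail of the former is never the head of the latter. To check Hall's condition, take a set $S$ of such middle items. If two of them have different tails, then all start items avoiding $w_1$ are available to $S$, and there are enough by~\eqref{eq:w1}. Otherwise they have a common tail $x$, and $|S|\le|W|$. If $W$ has a second positive vertex, or we are not in the sparse case, then at least $2|W|$ start items avoiding $w_1$ have distinct heads. In the remaining case all these heads are fed and $x$ is not.

Next add one end item to each start item, so that its tail differs from the head of the start item and from the head of any middle item matched to it. By~\eqref{eq:outside} each object has at most $4\theta d\le N'/2$ forbidden partners, so Hall's theorem applies again.

These groups of two or three items are \emph{packages}. Each other middle item is a package by itself. No vertex of $U$ is both a head and a tail in one package. If $w_1\in W$, then a package passes through $w_1$ at most once, and only if it contains a start item.

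\subsection{Splitting into acyclic classes}
For each \emph{class} $j\in[q]$, give every site an independent random label. It gets each of $L$ \emph{free labels} with probability $L^{-20}$, and each of the labels \emph{in} and \emph{out} with probability $s$. Otherwise it gets a uniformly random \emph{position} in $[P]$.

Vertices of $Z\cap U$ labelled in or out are the \emph{in-} and \emph{out-terminals} of the class. Let $Y_{j,i}$ be the set of sites in $Z$ with the $i$th free label in class $j$. It is a random set of density $p$.

\begin{claim}\label{clm:classes}
W.h.p.\ there are edge-disjoint graphs $F_1,\dots,F_q$ that together consist of $M$, the packages, and some edges of $B$, including all edges of $B$ at vertices of $U\setminus Z$. Moreover, there are integers $r_j$ with $d/(3q)\le r_j\le Ld/q$ such that the following hold.
\begin{enumerate}[label={\rm(b$_\arabic*$)}]
\item $F_j-z$ is acyclic. In $F_j$, vertices of $U$ with a free label have no edges, in-terminals have only in-edges, and out-terminals have only out-edges. All other vertices except $z$ have excess zero.
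\item Every vertex other than $z$ has in- and outdegree at most $r_j$ in $F_j$. Terminals have degree at most $L^{-39}d/q$.
\item $|\ex_{F_j}(I)|\le L^{-39}\partial(I)/q$ for all $I$.
\item In Case B, $z$ has in- and outdegree exactly $r_j$ in $F_j$ and lies on no cycle of $F_j$.
\end{enumerate}
\end{claim}
\begin{proof}
We assign objects independently to uniformly random \emph{suitable} classes.
\begin{itemize}
\item For $uv\in M$, a class is suitable if the position of $v$ is one more than that of $u$. Let $M_j$ be the set of these edges assigned to $j$.
\item For an out-edge in $B$ claimed by $v\in U$, a class is suitable if $v$ has a position and the other site is labelled in. With probability $1/2$ we also insist that the position is $P$. In-edges are treated likewise, with the label out and position $1$. Let $B_j$ be the set of these edges assigned to $j$.
\item Each class has its own random ordering of $W$. It is suitable for a package if the tails in $U$ have positions at most $P/2$, the heads in $U$ have larger positions, and the edges inside $W$ go forwards.
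\end{itemize}
Each class is suitable for a given object with probability at least $s/(2P)\ge L^4/q$, so w.h.p.\ everything is assigned. By symmetry, all classes are equally likely for each object.

\medskip\noindent
\emph{Balancing the degrees.} Fix $v\in U$. Let $q^+$ and $q^-$ count the classes in which $v$ has a position other than $P$ and other than $1$, respectively. W.h.p.\ $q^\pm\ge(1-1/L)q$, and $v$ has each position in at most $2q/P$ classes. By symmetry and Lemma~\ref{lem:conc}, in each of the $q^\pm$ classes just counted,
\[
\big|d^\pm_{M_j}(v)-d^\pm_M(v)/q^\pm\big|\le2\theta d .
\]

Consider $M_j$ together with the packages assigned to $j$. If $v$ has a position other than $1$ and $P$, then by~\eqref{eq:outside} and~\eqref{eq:M} its excess in this graph is at most $L^{-174}d/q$ in absolute value. By (a$_1$) and Lemma~\ref{lem:conc}, $v$ claims at least $\rho\zeta\tau/(6q)\ge L^{-172}d/q$ edges of $B_j$ in each direction. If $v$ has position $P$, it has no out-edges and at most $2d/q$ in-edges, and it claims at least $\rho\zeta\tau P/(10q)\ge2d/q$ out-edges of $B_j$. Position $1$ is symmetric. So we can add edges of $B_j$ to give every vertex of $U$ that has a position excess zero, without raising the larger of its two degrees.

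For $v\in U\setminus Z$, all edges at $v$ that are still unused are edges of $B$ claimed by $v$. Equally many enter and leave $v$, since $D^*$ and everything used so far have excess zero at $v$. Pair them into paths $xvy$. Assign each such path to a uniformly random class in which $x$ is labelled out, $v$ has a position and $y$ is labelled in. W.h.p.\ every triple of sites has at least $s^2q/2$ such classes. This completes the definition of $F_j$.

\medskip\noindent
\emph{Checking the properties.} List the out-terminals first, then positions $1,\dots,P/2$, then $W$, then the other positions, and finally the in-terminals. Every edge of $F_j-z$ goes forwards in this list, so (b$_1$) holds.

By (a$_1$) and Hoeffding's inequality, w.h.p.\ the paths $xvy$ contribute $O(\rho d/(s^2q))$ to any degree in $F_j$ other than that of $z$, and $O(\rho\,\partial(I)/(s^2q))$ to $\partial_{F_j}(I)$. By Lemma~\ref{lem:conc}, the same bounds hold for $B_j$ at terminals and across $I$; here we use that w.h.p.\ each vertex has each of the labels in and out in at least $sq/2$ classes. Moreover, $M_j$ and the packages contribute $O(\theta\,\partial(I))$ to $\ex_{F_j}(I)$, by~\eqref{eq:M}, Lemma~\ref{lem:conc} and~\eqref{eq:outside}. Since $\rho/s^2=L^{-40}$, we obtain (b$_3$) and the bound for terminals.

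Every $v\in U$ now has in- and outdegree at most $(t(v)+3d/L)/q$ in $F_j$. In Case A we take $r_j:=2d/q$ and are done.

In Case B, let $r_j$ be the number of start items in $F_j$; this is also the number of end items. Both $r_j$ and the outdegree of any $w\in W$ in $F_j$ are w.h.p.\ within $N/(Lq)$ of their means. Indeed, each is determined by at most $N$ packages, so by~\eqref{eq:outside} the squared effects of the random choices sum to $O(\theta N^2)$, and the bounded differences inequality applies. Thus $(1-3/L)N/q\le r_j\le2N/q$, and (b$_2$) follows from~\eqref{eq:room}, except when the vertex is $w_1\in W$. For that vertex it follows from the construction of the packages.

Finally, a path of $F_j$ starting at $z$ can reach only positive vertices of $W$, vertices with positions above $P/2$, and in-terminals. None of these sends an edge of $F_j$ to $z$. This proves (b$_4$).
\end{proof}

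We next split $F_j$ into $r_j$ \emph{colours}. Give each edge of $F_j$ value $1$. Split each vertex of $D$, and also $z$ in Case B, into an entrance and an exit, joined by an arc carrying the larger of its two degrees. Add a path whose nodes are new copies of the vertices of $\Gamma$, in their fixed order; in Case A, use $z$ itself as its own copy. Each in-terminal passes its flow to its copy, and each out-terminal receives its flow from its copy. There is a unique choice of values on the path that gives a circulation: the arc after an initial segment $X$ carries $-\ex_{F_j}(X)$.

Apply Lemma~\ref{lem:equit} with $r=r_j$. This partitions $F_j$ into graphs $F_{j,c}$, for $c\in[r_j]$. By (b$_1$) and (b$_2$), each is a union of paths that are disjoint except at $z$, start at out-terminals or $z$, and end at in-terminals or $z$. By (b$_3$) and (H2),
\begin{equation}\label{eq:colour}
|\ex_{F_{j,c}}(I)|+10\le|\ex_{F_j}(I)|/r_j+12\le L^{-38}\partial(I)/d .
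\end{equation}
In Case B, (b$_4$) shows that $z$ is an internal vertex of one path of $F_{j,c}$ joining two terminals.

\subsection{Joining the paths}
The unclaimed edges of $\Gamma[Z]$ have not been used. Distribute some of them independently among disjoint graphs $C_j$ and $R_{j,i,c}$, where $j\in[q]$, $i\in[L]$ and $c\le Ld/q$. Taking the random claims into account, we arrange that each edge of $\Gamma[Z]$ lies in $C_j$ with probability $1/(2q)$, and each edge of $\Gamma[Y_{j,i}]$ lies in $R_{j,i,c}$ with probability $\kappa:=L^{37}/d$. This is possible because w.h.p.\ each edge lies in at most $2qL^{-39}$ of the graphs $\Gamma[Y_{j,i}]$, so the probabilities of the second kind sum to at most $2/L$.

Let $C_{j,i}$ consist of the edges of $C_j$ from in-terminals of class $j$ to $Y_{j,i}$, and from $Y_{j,i}$ to out-terminals of class $j$. By Lemmas~\ref{lem:conc} and~\ref{lem:sample} and the Chernoff bound, w.h.p.\ the following hold.
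\begin{enumerate}[label={\rm(c$_\arabic*$)}]
\item In $C_{j,i}$, every terminal of class $j$ has degree at least $p\tau/(3q)$, and every vertex of $Y_{j,i}\cap U$ has degree at most $2\zeta sd/q$. Also $\partial_{C_{j,i}}(I)\le2\zeta sp\,\partial(I)/q$.
\item $R_{j,i,c}$ satisfies the conclusion of Lemma~\ref{lem:sample}, and every vertex of $U$ has indegree at most $3\kappa pd$ in it.
\end{enumerate}
All the events we have required hold together with positive probability. Fix such an outcome.

We extend the colours one at a time, adding one edge at each terminal of the colour. By (b$_2$) and (c$_1$), every terminal always has at least $p\tau/(4q)$ unused edges in $C_{j,i}$.

\begin{claim}\label{clm:join}
Let $b$ be a demand that equals $1$ on some in-terminals of class $j$, equals $-1$ on some out-terminals, and vanishes on the rest of $U$. Suppose $|b(I)|\le L^{-38}\partial(I)/d$ for all $I$. Then $b$ is the excess function of a graph made of unused edges of $C_{j,i}$ and edges of $R_{j,i,c}$. In this graph, all in- and outdegrees in $U$ are at most $1$, and there is no cycle avoiding $z$.
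\end{claim}
\begin{proof}
Spread the unit at each of these terminals evenly over its unused edges in $C_{j,i}$. By (c$_1$), these edges carry at most $8\zeta sL/p=8L^{-39}$ at any vertex of $Y_{j,i}\cap U$, and at most $8\zeta s\,\partial(I)/\tau$ across any $I$. By Lemma~\ref{lem:test}, the demand that remains to be routed is $(L^{-33}/d)$-small.

Route it in $R_{j,i,c}$ using (c$_2$). The resulting flow into any vertex of $U$ is at most
\[
3\kappa pd\cdot\frac{L^{-33}}{d}\cdot\frac{L^2}{\kappa p^2}=\frac3L .
\]
So $b$ is routed with capacity $1$ on all edges and on all vertices of $U$. Take an integer flow, and discard its cycles that avoid $z$.
\end{proof}

Fix a colour $F_{j,c}$. In Case B, let $x^*$ and $y^*$ be the first and last vertex of its path through $z$. In Case A, let $x^*=y^*=z$. Let $E$ and $S$ be the sets of terminals, other than $x^*$ and $y^*$, at which paths of the colour end and start. In Case B we have $|E|=|S|$.

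Let $b_{E,S}$ be the demand that is $1$ on $E$, is $-1$ on $S$, and is $0$ on the rest of $U$. Initially $|b_{E,S}(I)|\le|\ex_{F_{j,c}}(I)|+1$. We proceed in rounds, using $Y_{j,i}$ in round $i$.

In one round, pair up consecutive elements of $E$, leaving the last one unpaired if $|E|$ is odd. Do the same for $S$. These pairs form a matching on $E\cup S$. The pairs of ends of paths avoiding $z$ form a second matching. The union of two matchings is bipartite. So we can select one vertex from each pair of the first matching, in such a way that no path avoiding $z$ has both ends selected.

Let $E'$ and $S'$ be the selected sets. Either $I$ or its complement avoids $z$, and each is a union of at most two intervals. Therefore
\[
\big|b_{E',S'}(I)-\tfrac12b_{E,S}(I)\big|\le4,
\]
and the same holds for $E\setminus E'$ and $S\setminus S'$. Add the graph given by Claim~\ref{clm:join} for $b_{E',S'}$, and replace $E,S$ by $E\setminus E',S\setminus S'$. By induction, all demands that occur are at most $|\ex_{F_{j,c}}(I)|+9$ in absolute value on $I$. So the claim applies by~\eqref{eq:colour}.

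The sets $Y_{j,i}\cap U$ are disjoint from each other and from the paths of the colour. Hence all in- and outdegrees outside $z$ stay at most $1$. No cycle avoiding $z$ is created, since such a cycle would contain an old path with both ends selected.

After at most $\log_2n+1$ rounds we have $|E|,|S|\le1$. Use two more rounds, in each of which the demand is a single unit. Join $y^*$ to the element of $S$, if there is one, and join the element of $E$, if there is one, to $x^*$. In Case B, if both sets are empty, join $y^*$ to $x^*$ instead. The colour has now been extended to an edge-disjoint union of rooted cycles.

\begin{proof}[Proof of Theorems~\ref{thm:cut} and~\ref{thm:low}]
Extend all colours as above, and remove $A$ and all rooted cycles found so far from $D^*$. What remains is Eulerian, and has all its edges inside $(Z\cap U)\cup\{z\}$. Remove rooted cycles until $z$ is isolated.

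By Lemma~\ref{lem:euler}, the rest decomposes into paths so that each vertex is an end of at most $L$ of them. Extend each path, from $u$ to $v$ say, by an unused prefix at $u$ and an unused suffix at $v$. By Claim~\ref{clm:abs} this gives a rooted cycle. At each vertex equally many paths start and end, so equally many prefixes and suffixes are left. These pair up into rooted cycles as well. Hence $D$ is consistent.
\end{proof}

\subsection{Final proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $\eps\le1/2$. Let $\delta$ be the minimum degree of $D$. Put $L_1:=\log^4n$, $\Lambda_1:=L_1^{2000}$ and $L_2:=2\Lambda_1$. With $C=2\cdot10^7$ we have $d\ge K\ge L_2^{2001}$. The minimum degree and the absence of pockets give
\begin{equation}\label{eq:nopocket}
\partial_D(X)\ge\tfrac12\delta\min\{|X|,K\}\qquad\text{whenever }|X|\le\min\{Kd,n/2\}.
\end{equation}

Suppose first that $N\ge\Lambda_1d$. We check the condition of Theorem~\ref{thm:cut} with $L=L_1$. Since $\sum_{v\in X}|\ex(v)|\ge|X|$, it holds if $|X|\ge Kd$. With~\eqref{eq:nopocket}, it also holds if $|X|\le n/2$. In the remaining case,~\eqref{eq:nopocket} applies to $X^c$, which suffices if $|X^c|\ge\Lambda_1$. Otherwise $\sum_{v\in X}|\ex(v)|\ge2N-\Lambda_1d\ge\Lambda_1d$, which again suffices.

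Now suppose that $N<\Lambda_1d$. We apply Theorem~\ref{thm:low} with $L=L_2$, and need only check that $\Gamma=D-W$ is a host. We have $n\le Ld$ and $|W|\le L/\theta$, so~\eqref{eq:outside} holds. All in- and outdegrees in $\Gamma$ are at least $(\delta-\theta d)/2-|W|\ge\tau$, which gives (H1). For $X\subseteq U$ with $|X|\le|U|/2$, inequality~\eqref{eq:nopocket} gives
\[
\partial_\Gamma(X)\ge\tfrac12\delta\min\{|X|,K\}-|W|\min\{|X|,d\}\ge\tau\min\{|X|,\Lambda\}\ge|X| .
\]
This is (H2). Finally, (H3) follows from (H2) and~\eqref{eq:outside}, as $D^*$ is Eulerian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $d$ is odd, no vertex has excess zero. Take $\eps$ from Lemma~\ref{lem:tight}. Apply that lemma if $\ex(D)<(1/2+\eps)d$, and Theorem~\ref{thm:general} otherwise.
\end{proof}

\section{Conclusion}

Two restrictions separate Theorem~\ref{thm:main} from Conjecture~\ref{conj:P} for large $d$. The first is the bound $d\ge\log^Cn$, which comes from our union bounds, from the number of rounds, and from Theorem~\ref{thm:racke} and Lemma~\ref{lem:euler}. The second is the exclusion of pockets. A single vertex can cover a constant proportion of the edges leaving a pocket, and then random vertex sets no longer preserve that cut. The natural next step is to remove this restriction, and so prove the conjecture for all graphs of polylogarithmic degree.

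\end{document}
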